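# On rank functions for finitary classical groups in non-defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Sylvester matrix rank functions on the group algebras of the finitary linear, symplectic, unitary and orthogonal groups over $\mathbb F_q$, when the characteristic of the coefficient field does not divide $q$. As applications, we classify the extreme Brauer characters of these groups, and we show that every cross characteristic module for $SL_n(q)$ is exponentially close in rank to a permutation module on a fixed subgroup $SL_m(q)$.

*Mathematics Subject Classification:* 20C20, 20C32, 20C33, 16S34.

## 1. Introduction

In [15], Thoma found the extreme characters of the infinite symmetric group. Skudlarek [13] did the same for the union $GL_\infty(q)$ of the groups $GL_n(q)$: apart from the regular character, they are the functions $\chi(\det g)\,q^{-r\,\mathrm{rank}(g-1)}$. Leinen and Puglisi [9] studied the corresponding question for finitary isometry groups over fields of odd characteristic. Results of this kind describe how the complex representations of a large finite group look on a fixed small subgroup.

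A modular representation is not determined by its character. A finer invariant is the normalized rank with which each matrix over the group algebra acts. The axioms satisfied by this invariant define the *Sylvester matrix rank functions* of Malcolmson and Schofield [11, 12], which are basic to the study of $L^2$-Betti numbers in positive characteristic [6]. For a locally finite group over $\mathbb C$, they are equivalent to characters. The modular form of Thoma's problem is therefore to find all rank functions on $kG$.

The rank functions are known for only a few classes of rings (see [7]). As far as we know, the problem has not been solved for any infinite simple group containing elements of order $\operatorname{char}k$. One difficulty is that the finite subgroups have wild representation type, so that each of them has a very large supply of rank functions. We solve the problem for the finitary classical groups in non-defining characteristic.

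Throughout, $q$ is a power of a prime $p$, and $k$ is an algebraically closed field of characteristic $\ell\ne p$, possibly zero. We write $\mathrm{reg}$ for the rank function of the regular representation. Convex combinations may have countably many terms.

**Theorem 1.1.** *Let $C\le\mathbb F_q^\times$ and $G=\{g\in GL_\infty(q):\det g\in C\}$. For $r\ge0$ and an indecomposable $kC$-module $D$, let $\mathrm{rk}_{r,D}$ be the rank function on $kG$ given by the modules*
$$k[\operatorname{Hom}(\mathbb F_q^m,\mathbb F_q^r)]\otimes(D\circ\det),\qquad m\ge2.$$
*Every rank function on $kG$ is, in a unique way, a convex combination of $\mathrm{reg}$ and the functions $\mathrm{rk}_{r,D}$.*

For the other classical groups, the parameter is a finite dimensional space $W$ with a nondegenerate form. The form is quadratic for $Sp$, hermitian for $SU$ and alternating for $\Omega$. Each $W$ gives a rank function $\mathrm{rk}_W$, which is constructed in §5 from Weil operators.

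**Theorem 1.2.** *Let $G$ be the union of the groups $Sp_{2m}(q)$, of the groups $SU_{2m}(q)$, or of the groups $\Omega^+_{2m}(q)$, where $q$ is even or odd. Every rank function on $kG$ is, in a unique way, a convex combination of $\mathrm{reg}$ and the functions $\mathrm{rk}_W$, with $W$ running over isometry classes.*

The method also gives an explicit statement about finite groups.

**Theorem 1.3.** *Let $2\le m<n$, and let $V$ be a finite dimensional $kSL_n(q)$-module. There is a permutation representation $\sigma$ of $SL_m(q)$ on the vector space $V$ such that*
$$\operatorname{rank}(h-\sigma(h))\le q^{2m-n}\dim V\qquad\text{for all }h\in SL_m(q).$$

These theorems are proved in §7, where we also classify the extreme Brauer characters. For $\ell=0$, Theorem 1.1 recovers Skudlarek's theorem. We do not treat the case $\ell=p$, where the answer is different (Remark 7.4).

The idea of sorting representations by the ranks of the characters of an abelian unipotent subgroup is due to Howe [5], and was developed for finite groups by Gurevich and Howe [4]. Such characters, together with Heisenberg subgroups, were used in [3] to study modular representations of small dimension. Our additional step is to show that the failure of a representation to be a permutation or Weil representation on a small subgroup is bounded, in rank, by an idempotent whose rank tends to zero along the tower.

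## 2. Rank functions and characters

**Definition 2.1.** A *rank function* on a $k$-algebra $R$ assigns a real number $\mathrm{rk}(X)\ge0$ to each matrix $X$ over $R$, in such a way that:

1. $\mathrm{rk}(0)=0$ and $\mathrm{rk}(1)=1$;
2. $\mathrm{rk}(XX')\le\min(\mathrm{rk}X,\mathrm{rk}X')$;
3. $\mathrm{rk}(X\oplus X')=\mathrm{rk}X+\mathrm{rk}X'$;
4. $\mathrm{rk}\begin{pmatrix}X&*\\0&X'\end{pmatrix}\ge\mathrm{rk}X+\mathrm{rk}X'$.

It follows that $\mathrm{rk}$ is subadditive, and is unchanged by multiplication by invertible matrices. The field $k$ has only one rank function.

A nonzero finite dimensional module $V$ gives the rank function $\mathrm{rk}_V(X)=\operatorname{rank}_V(X)/\dim V$. Taking $V=kH$ for a finite group $H$ gives $\mathrm{reg}$. This is compatible with passage to subgroups, so $\mathrm{reg}$ is defined for any locally finite group.

**Lemma 2.2.** *Let $\mathrm{rk}$ be a rank function on $R$.*

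(i) *If $e_1,\dots,e_t$ are orthogonal idempotents commuting with the entries of $X$, then $\mathrm{rk}(X\sum e_i)=\sum\mathrm{rk}(Xe_i)$.*

(ii) *Let $\tau:M_d(B)\to R$ be a homomorphism of $k$-algebras, not necessarily unital, and let $e=\tau(1)$. If $\mathrm{rk}(e)>0$, there is a rank function $\rho$ on $B$ such that*
$$\mathrm{rk}(\tau(X))=\mathrm{rk}(e)\,\rho(X)/d$$
*for every matrix $X$ over $M_d(B)$. On the right, $X$ is regarded as a matrix over $B$.*

(iii) *Let a finite group $H$ of units permute a finite family of orthogonal idempotents by conjugation. Let $e$ be their sum, and let $e'$ be the sum of those with nontrivial stabilizer. If $X$ is a matrix over $kH$ with $s$ rows, then*
$$|\mathrm{rk}(Xe)-\mathrm{rk}(e)\,\mathrm{reg}(X)|\le s\,\mathrm{rk}(e').$$

*Proof.* In (i), each of $X\sum e_i$ and $\bigoplus Xe_i$ is obtained from the other by multiplying by the row and the column with entries $e_i$.

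In (ii), the row $(E_{i1})$ and the column $(E_{1j})$ of matrix units similarly interchange an element $x\in M_d(B)$ and the matrix $(x_{ij}E_{11})$. We may therefore take $\rho(X)=d\,\mathrm{rk}(\tau(XE_{11}))/\mathrm{rk}(e)$.

For (iii), let $f$ lie in a free orbit with sum $e_O$. The elements $gfh^{-1}$, for $g,h\in H$, are matrix units, and $h\mapsto he_O$ is the regular representation in terms of them. By (ii), $\mathrm{rk}(Xe_O)=\mathrm{rk}(e_O)\mathrm{reg}(X)$. Now use (i), noting that $\mathrm{rk}(Xe')$ and $\mathrm{rk}(e')\mathrm{reg}(X)$ both lie between $0$ and $s\,\mathrm{rk}(e')$. ∎

The next lemma is known; compare [7].

**Lemma 2.3.** *Let $C$ be a finite cyclic group. Every rank function on $kC$ is a convex combination of the $\mathrm{rk}_D$, for $D$ indecomposable. The coefficients in any linear combination of the $\mathrm{rk}_D$ are determined by its values on elements of $kC$.*

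*Proof.* Lemma 2.2 (i) reduces us to a block $k[t]/(t^n)$. By Smith normal form, a rank function on this ring is determined by the numbers $b_j=\mathrm{rk}(t^j)$. The matrix $\begin{pmatrix}t^j&t^{j-1}\\0&t^j\end{pmatrix}$ is equivalent to $t^{j-1}\oplus t^{j+1}$, so that
$$c_j=j(b_{j-1}-2b_j+b_{j+1})\ge0.$$
The equations $b_j=\sum_ic_i\max(i-j,0)/i$ have these numbers as their unique solution, and $c_i$ is the coefficient of $k[t]/(t^i)$. ∎

Suppose that $\ell>0$, and fix a lift $\lambda\mapsto\hat\lambda$ of the roots of unity in $k$ to $\mathbb C$. If $g$ is an $\ell$-regular element of a locally finite group $G$, let $e_{g,\lambda}\in k\langle g\rangle$ be the projection onto its $\lambda$-eigenspace. The *character* of a rank function on $kG$ is the function
$$g\mapsto\sum_\lambda\hat\lambda\,\mathrm{rk}(e_{g,\lambda}).$$
For $\mathrm{rk}_V$, this is the Brauer character of $V$ divided by $\dim V$. The character determines the ranks of all idempotents in the group algebra of an abelian $\ell'$-subgroup.

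We fix a nontrivial additive character $\psi:\mathbb F_q\to k^\times$. Since $\ell\ne p$, every character of an abelian $p$-subgroup has an associated idempotent in $kG$.

## 3. The groups $GL_n(q)$

In this section, $G$ is as in Theorem 1.1. Let $E_n$ be the $\mathbb F_q$-space with basis $v_1,\dots,v_n$, and put $G_n=G\cap GL(E_n)$. The module in Theorem 1.1 for $m+1$ restricts to $q^r$ copies of the module for $m$, so $\mathrm{rk}_{r,D}$ is well defined.

For $r<m$, we write $\rho_{m,r,D}$ for the rank function on $kG_m$ of the module
$$k[\operatorname{Sur}(E_m,\mathbb F_q^r)]\otimes(D\circ\det),$$
where $\operatorname{Sur}$ denotes the set of surjective linear maps.

Fix $2\le m<n$ and a rank function $\mathrm{rk}$ on $kG_n$. Write $E_n=E_m\oplus E'$, where $E'$ is spanned by the remaining basis vectors. The characters of the abelian group
$$U=\{1+u:u\in\operatorname{Hom}(E',E_m)\}$$
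are the maps $1+u\mapsto\psi(\operatorname{tr}uT)$, for $T\in\operatorname{Hom}(E_m,E')$. Let $e_T$ be the corresponding idempotent. For $h\in G_m$ we have $he_Th^{-1}=e_{Th^{-1}}$, so the stabilizer of $e_T$ is
$$P_T=\{h\in G_m:(h-1)E_m\subseteq\ker T\}.$$

**Lemma 3.1.** *There are numbers $\eta_T$, constant on $G_m$-orbits, with $\sum_T\eta_T\le q^{2m-n}$, such that $\mathrm{rk}((s-1)e_T)\le\eta_T$ whenever $s\in P_T$ and $\det s=1$.*

*Proof.* For $0\ne v\in E_m$, consider the abelian group of transvections
$$R_v=\{1+v\otimes\phi:\phi\in E_n^*,\ \phi(v)=0\}=(R_v\cap U)\times(R_v\cap G_m).$$
Let $f_v$ and $f'_v$ be the averages over $R_v$ and $R_v\cap U$, respectively. Then $f'_v=\sum_{Tv=0}e_T$, and $R_v$ commutes with each term of this sum.

The group $R_v$ has $q^{n-1}-1$ nontrivial characters. They are conjugate in $G_n$, so their idempotents have equal rank. Exactly $q^{m-1}-1$ of them are trivial on $R_v\cap U$. Hence
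$$\mathrm{rk}(f'_v-f_v)\le\frac{q^{m-1}-1}{q^{n-1}-1}\le q^{m-n}.$$
Define
$$\eta_T=\sum_{0\ne v\in\ker T}\mathrm{rk}((1-f_v)e_T).$$
By Lemma 2.2 (i), $\sum_T\eta_T=\sum_v\mathrm{rk}(f_v'-f_v)\le q^{2m-n}$.

Put $K=\ker T$. The elements of determinant $1$ in $P_T$ form the group $\operatorname{Hom}(E_m/K,K)\rtimes SL(K)$, which is generated by the subgroups $R_v\cap G_m$ with $0\neq v\in K$. For such an element $s$, it follows that $s-1$ lies in the left ideal generated by the corresponding elements $1-f_v$. Subadditivity gives $\mathrm{rk}((s-1)e_T)\le\eta_T$. ∎

**Proposition 3.2.** *There is a unital homomorphism $\sigma:kG_m\to kG_n$ with the following properties.*

(i) *We have $\mathrm{rk}(h-\sigma(h))\le q^{2m-n}$ for all $h\in G_m$.*

(ii) *The rank function $\mathrm{rk}\circ\sigma$ is a convex combination of $\mathrm{reg}$ and the $\rho_{m,r,D}$.*

(iii) *If $C=1$, then $\sigma$ makes every $kG_n$-module into a permutation module for $G_m$.*

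*Proof.* Let $O$ be the $G_m$-orbit of a map $T$, and let $e_O=\sum_{y\in O}e_y$. Choose elements $g_y\in G_m$ taking $T$ to $y$, and write $hg_y=g_{hy}s(h,y)$ with $s(h,y)\in P_T$.

If $\ker T\ne0$, scaling one vector of $\ker T$ gives a homomorphism $d:C\to P_T$ with $\det d(c)=c$. For $s\in P_T$ we then put $\bar s=d(\det s)$. If $\ker T=0$, then $P_T=1$ and we put $\bar s=1$. Define
$$\sigma_O(h)=\sum_{y\in O}g_{hy}\,\overline{s(h,y)}\,e_T\,g_y^{-1},\qquad\sigma=\sum_O\sigma_O.$$

The elements $g_ye_Tg_z^{-1}$ are matrix units. Thus $\sigma_O$ factors through a matrix algebra over $kC$, or over $k$ if $\ker T=0$, by the usual formula for an induced representation. In particular, $\sigma$ is a homomorphism, and (iii) holds.

Since $\bar s^{-1}s$ has determinant $1$, Lemma 3.1 gives
$$\mathrm{rk}(he_O-\sigma_O(h))\le\sum_{y\in O}\eta_y.$$
Summing over $O$ proves (i).

If $T$ has rank $r<m$, then $O\cong\operatorname{Sur}(E_m,\mathbb F_q^r)$, and the module induced from the $P_T$-module $D\circ\det$ is $k[O]\otimes(D\circ\det)$. If $T$ has rank $m$, then $O$ is free. Part (ii) now follows from Lemmas 2.2 and 2.3. ∎

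## 4. Forms and unipotent subgroups

In §§4–6, $G$ is as in Theorem 1.2. We put $F=\mathbb F_{q^2}$ in the unitary case and $F=\mathbb F_q$ otherwise. The natural module $E$ is an orthogonal sum of countably many hyperbolic planes, and we denote its sesquilinear form by $f$. The sum of the first $m$ planes is $E_m$, and $G_m$ is the corresponding finite classical group. We always take $m\ge4$.

An *isotropic* subspace will mean a finite dimensional totally isotropic subspace, which in the orthogonal case must be totally singular. We use the following standard facts; see [8, 14].

- The group $G_m$ is quasisimple. In the symplectic and unitary cases, its Schur multiplier is trivial [8, Theorem 5.1.4].
- By Witt's theorem, $G$ is transitive on ordered bases of isotropic subspaces of a given dimension. The same holds for the copy of $G$ acting on $E_m^\perp$.
- An isometry $g$ fixes $((g-1)E)^\perp$ pointwise. Hence $g$ and $g'$ commute if $(g-1)E\perp(g'-1)E$.

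**Definition 4.1.** A *coform* $\beta$ on an $F$-space $L$ is a quadratic form in the symplectic case, a hermitian form in the unitary case, and an alternating form in the orthogonal case. We write $b_\beta$ for the polar form of $\beta$ in the first case, and for $\beta$ itself in the others.

The *radical* $\operatorname{rad}\beta$ consists of the vectors $a$ with $b_\beta(a,L)=0$ that, in the quadratic case, also satisfy $\beta(a)=0$. The *reduced space* is $L/\operatorname{rad}\beta$ with the induced coform, and its dimension is the *rank* of $\beta$.

We call $\beta$ *nondegenerate* if $b_\beta$ is nondegenerate, and *defective* if the reduced space is not nondegenerate. Defective coforms occur only in the symplectic case with $q$ even, and for them $b_\beta$ has rank one less than $\beta$.

**Lemma 4.2.** *Let $\gamma$ be a coform on $M$, with restriction $\beta$ to a subspace $L$. Then $\operatorname{rank}\gamma\ge\operatorname{rank}\beta$. If equality holds, then $M=L+\operatorname{rad}\gamma$ and $L\cap\operatorname{rad}\gamma=\operatorname{rad}\beta$, so the reduced spaces are isometric.*

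*Proof.* We have $L\cap\operatorname{rad}\gamma\subseteq\operatorname{rad}\beta$, and $L/(L\cap\operatorname{rad}\gamma)$ embeds in $M/\operatorname{rad}\gamma$. ∎

For an isotropic subspace $L$, put
$$Z(L)=\{g\in G:(g-1)E\subseteq L\}.$$
This is an elementary abelian $p$-group. Its characters $\chi_\beta$ are indexed by the coforms $\beta$ on $L$, as in the following table. Here $a,a'\in L$ and $c\in\mathbb F_q$, and $\theta\neq0$ is fixed with $\theta^q=-\theta$.

| Case | Generators of $Z(L)$ | Value of $\chi_\beta$ |
|---|---|---|
| symplectic | $t(a,c):z\mapsto z+cf(z,a)a$ | $\psi(c\beta(a))$ |
| unitary | $t(a,c):z\mapsto z+c\theta f(z,a)a$ | $\psi(c\beta(a,a))$ |
| orthogonal | $t(a,a'):z\mapsto z+f(z,a)a'-f(z,a')a$ | $\psi(\beta(a,a'))$ |

This indexing is compatible with restriction to subspaces and with conjugation in $G$. We write $e_\beta$ for the idempotent of $\chi_\beta$.

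Suppose now that $L\perp E_m$, and put
$$N(L)=\{g\in G:(g-1)E\subseteq L\oplus E_m,\ (g-1)E_m\subseteq L\}.$$
This is the unipotent radical of the stabilizer of $L$ in the isometry group of $E_m\perp(L\oplus L')$, where $L'\subset E_m^\perp$ is an isotropic subspace dual to $L$. The map $g\mapsto(g-1)|_{E_m}$ gives a central extension
$$1\to Z(L)\to N(L)\to\operatorname{Hom}(E_m,L)\to1.$$
The group $G_m$ normalizes $N(L)$ and centralizes $Z(L)$.

Let $Y$ be a maximal isotropic subspace of $E_m$, and let $A$ be the kernel of the surjection $N(L)\to\operatorname{Hom}(Y,L)$. If $\beta$ is a coform on $L$ and $\pi\in\operatorname{Hom}(Y,L)$, we write $\beta_\pi$ for the pullback of $\beta$ under
$$L\oplus Y\to L,\qquad a+y\mapsto a+\pi y.$$

**Lemma 4.3.** *We have $Z(L\oplus Y)=A\times Z(Y)$. If $\beta$ is nondegenerate, then the restrictions of the $\chi_{\beta_\pi}$ to $A$ are distinct, and are all the characters of $A$ extending $\chi_\beta$. The group $N(L)/A$ permutes the $\beta_\pi$ simply transitively.*

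*Proof.* An element $g\in A$ fixes $Y$, so that
$$(g-1)E\subseteq Y^\perp\cap(L\oplus E_m)=L\oplus Y.$$
Conversely, an element of $Z(L\oplus Y)$ acts on $(L\oplus E_m)/L\cong E_m$ as an element of $Z(Y)$, and the kernel of this action is $A$. This proves the first assertion.

For $a\in L$ and $y\in Y$, the group $A$ contains $t(a+y,c)t(a,c)^{-1}t(y,c)^{-1}$ in the symplectic and unitary cases, and $t(a,y)$ in the orthogonal case. The values of $\chi_{\beta_\pi}$ on these elements determine all the numbers $b_\beta(a,\pi y)$, and hence determine $\pi$. Since $[A:Z(L)]=|\operatorname{Hom}(Y,L)|$, every extension of $\chi_\beta$ occurs.

Finally, an element of $N(L)$ with image $\phi\in\operatorname{Hom}(Y,L)$ acts on $L\oplus Y$ by $a+y\mapsto a+\phi y+y$. It pulls $\beta_\pi$ back to $\beta_{\pi+\phi}$. ∎

## 5. Weil operators and the functions $\mathrm{rk}_W$

Let $L\perp E_m$ be isotropic, and let $\beta$ be a nondegenerate coform on $L$. Put $R_\beta=e_\beta kN(L)$. Let $\varepsilon_\pi\in kA$ be the idempotent of the restriction of $\chi_{\beta_\pi}$ to $A$.

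By Lemma 4.3, the $\varepsilon_\pi$ sum to $e_\beta$ and are permuted simply transitively by $N(L)/A$. It follows that $R_\beta$ is a full matrix algebra over $k$ of degree $|\operatorname{Hom}(Y,L)|$, and that the $\varepsilon_\pi$ are primitive. We denote the simple $R_\beta$-module by $S$.

The operators in the next result are those of the Weil representation; see [2]. We include a proof that covers all $q$ and $\ell$.

**Proposition 5.1.** *There is a unique homomorphism $\omega:G_m\to R_\beta^\times$ such that $\omega(h)x\omega(h)^{-1}=hxh^{-1}$ for all $x\in R_\beta$.*

*Proof.* The Skolem–Noether theorem gives a projective representation with this property. It has at most one lift, because $G_m$ is perfect. In the symplectic and unitary cases it has a lift, because the Schur multiplier is trivial.

In the orthogonal case, choose a Lagrangian subspace $L_0$ for the alternating form $\beta$. The group $N(L_0)Z(L)$ has a $G_m$-invariant character which is trivial on $N(L_0)$ and equal to $\chi_\beta$ on $Z(L)$. The module induced from it to $N(L)$ has dimension
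$$|\operatorname{Hom}(E_m,L/L_0)|=|\operatorname{Hom}(Y,L)|,$$
so it is $S$. The conjugation action of $G_m$ on this induced module is the required lift. ∎

**Lemma 5.2.** *For $z\in Z(Y)$, we have $\omega(z)\varepsilon_\pi=\chi_{\beta_\pi}(z)\,\varepsilon_\pi$.*

*Proof.* The group $N(L)\rtimes G_m$ acts on $S$, with $G_m$ acting through $\omega$. Its abelian subgroup $Z(L\oplus Y)$ preserves each line $\varepsilon_\pi S$.

The line $\varepsilon_0S$ is also preserved by a Levi subgroup $SL(Y)\le G_m$. Therefore $Z(Y)$ acts on it by a coform on $Y$ that is invariant under $SL(Y)$. Any such coform is zero. Indeed, since $\dim Y\ge3$, a quadratic or hermitian form vanishes on some nonzero vector, and an alternating form vanishes on some independent pair, while $SL(Y)$ is transitive on both kinds of object.

Thus $Z(L\oplus Y)$ acts on $\varepsilon_0S$ by $\chi_{\beta_0}$. Conjugating by $N(L)$ and using Lemma 4.3 gives the assertion for every $\pi$. ∎

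**Proposition 5.3.** *The formula $\mathrm{rk}_W(X)=\operatorname{rank}_S(\omega(X))/\dim S$ defines a rank function on $kG$, depending only on the isometry class $W$ of $(L,\beta)$.*

*Proof.* Any isometry between two choices of $(L,\beta)$ is induced by an element of $G$ centralizing $G_m$. It remains to compare $m$ with $m+1$, and for this we choose $L\perp E_{m+1}$.

The group $N(L)$ for $E_{m+1}$ is generated by the group $N(L)$ for $E_m$ together with the analogous group for the last hyperbolic plane. The latter commutes with the former and with $G_m$. Hence the operators $\omega(h)$ constructed for $m$ also implement conjugation by $h$ on the larger algebra $R_\beta$. By the uniqueness argument of Proposition 5.1, they agree with the operators constructed for $m+1$. A unital inclusion of matrix algebras preserves normalized rank, which completes the proof. ∎

## 6. The spectrum of a rank function

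Let $\mathrm{rk}$ be a rank function on $kG$, and choose a chain $L^1\subset L^2\subset\cdots$ of isotropic subspaces with $\dim L^n=n$. The numbers $\mathrm{rk}(e_\beta)$ define compatible probability distributions on the coforms on the spaces $L^n$. They therefore define a random coform on $\bigcup L^n$.

By Lemma 4.2, its ranks $r_n$ on $L^n$ are nondecreasing. If they are bounded, then the reduced space is eventually constant up to isometry.

**Definition 6.1.** The *spectrum* $\mu$ of $\mathrm{rk}$ is the distribution of this limiting reduced space, where we assign the value $\infty$ if the $r_n$ are unbounded.

By Witt's theorem, $\mu$ does not depend on the chain. For $W\neq\infty$, the number $\mu(W)$ is the limit of the probability that the reduced space on $L^n$ is $W$. By dominated convergence, passing to the spectrum respects countable convex combinations.

**Lemma 6.2.** *The spectrum of $\mathrm{rk}_W$ is concentrated at $W$, and that of $\mathrm{reg}$ is concentrated at $\infty$.*

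*Proof.* By Lemma 5.2, the random coform on $Y$ defined by $\mathrm{rk}_W$ is the pullback of $\beta$ under a uniformly random linear map $\pi:Y\to L$. Its reduced space is $W$ whenever $\pi$ is onto, and this has probability tending to $1$ as $m\to\infty$.

For $\mathrm{reg}$, the coform on $L^n$ is uniformly distributed. There are at least $q^{n(n-1)/2}$ coforms, and for fixed $R$ only $O(|F|^{Rn})$ of them have rank at most $R$. ∎

We now fix $m$, an isotropic subspace $L\perp E_m$, and an arbitrary coform $\beta$ on $L$. For each maximal isotropic subspace $Y\subset E_m$, let $e^+_{\beta,Y}$ be the sum of the $e_\gamma$ over the extensions $\gamma$ of $\beta$ to $L\oplus Y$ with $\operatorname{rank}\gamma>\operatorname{rank}\beta$. Put
$$\eta_\beta=\sum_Y\mathrm{rk}(e^+_{\beta,Y}).$$

**Lemma 6.3.** *Let $X$ be a matrix over $kG_m$ with $s$ rows.*

(i) *There is a constant $c_X$, depending only on $X$ and $m$, such that if $\beta$ has nondegenerate reduced space $W$, then*
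$$|\mathrm{rk}(Xe_\beta)-\mathrm{rk}(e_\beta)\,\mathrm{rk}_W(X)|\le c_X\eta_\beta.$$

(ii) *If $\beta$ is defective, then $\mathrm{rk}(e_\beta)\le3\eta_\beta$.*

(iii) *If $\operatorname{rank}\beta>R$, then*
$$|\mathrm{rk}(Xe_\beta)-\mathrm{rk}(e_\beta)\,\mathrm{reg}(X)|\le s\,|G_m|\,|F|^{-(R-2)/2}\,\mathrm{rk}(e_\beta).$$

*Proof.* (i) Choose a complement $L_1$ to $\operatorname{rad}\beta$ in $L$, and apply §5 to $(L_1,\beta|_{L_1})$. The idempotent $e_\beta$ commutes with $N(L_1)$ and with $G_m$. Thus both $h\mapsto he_\beta$ and $h\mapsto\omega(h)e_\beta$ are multiplicative. By Lemma 2.2 (ii),
$$\mathrm{rk}(\omega(X)e_\beta)=\mathrm{rk}(e_\beta)\,\mathrm{rk}_W(X).$$

Let $z\in Z(Y)$, and let $\gamma$ be an extension of $\beta$ to $L\oplus Y$ of the same rank as $\beta$. By Lemma 4.2, $L\oplus Y=L_1\oplus\operatorname{rad}\gamma$. The restriction of $\gamma$ to $L_1\oplus Y$ is therefore $(\beta|_{L_1})_\pi$, where $\pi:Y\to L_1$ is the projection along $\operatorname{rad}\gamma$. Hence $e_\gamma=\varepsilon_\pi e_\gamma$, and Lemma 5.2 gives
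$$\omega(z)e_\gamma=\chi_\gamma(z)e_\gamma=ze_\gamma.$$
It follows that $(z-\omega(z))e_\beta=(z-\omega(z))e^+_{\beta,Y}$, which has rank at most $\eta_\beta$.

The subgroups $Z(Y)$ generate a noncentral normal subgroup of $G_m$, so they generate $G_m$. If $h$ is a product of $t$ of their elements, a telescoping sum gives $\mathrm{rk}((h-\omega(h))e_\beta)\le t\eta_\beta$. Applying this to each term of each entry of $X$ proves (i).

(ii) We are in the symplectic case with $q$ even, and there is $a\in L$ with $b_\beta(a,L)=0$ and $\beta(a)\ne0$. For $x\in E_m$, define
$$u(x):z\mapsto z+f(z,a)x+f(z,x)a.$$
This element commutes with $e_\beta$. If $x\in Y$, then $u(x)\in Z(L\oplus Y)$ and $\chi_\gamma(u(x))=\psi(b_\gamma(a,x))$. By Lemma 4.2, $b_\gamma(a,x)=0$ whenever $\gamma$ is an extension of $\beta$ of the same rank. Every $x$ lies in some $Y$, so
$$\mathrm{rk}((u(x)-1)e_\beta)\le\eta_\beta\qquad\text{for all }x\in E_m.$$

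Direct calculation gives $u(x)u(x')=u(x+x')\,t(a,f(x',x))$. Hence $\mathrm{rk}((t(a,c)-1)e_\beta)\le3\eta_\beta$ for every $c\in\mathbb F_q$. For a suitable $c$, the element $(t(a,c)-1)e_\beta$ is a nonzero scalar multiple of $e_\beta$.

(iii) The space $L$ contains a nondegenerate subspace $L_1$ of dimension at least $R$. In turn, $L_1$ contains a subspace $L_0$, of dimension $j\ge(R-2)/2$, on which $\beta$ vanishes.

Since $\chi_\beta$ is trivial on $Z(L_0)$, we have $e_\beta=\sum_\xi e_\beta\epsilon_\xi$. Here $\xi$ runs over the characters of $N(L_0)/Z(L_0)\cong\operatorname{Hom}(E_m,L_0)$, and $\epsilon_\xi\in kN(L_0)$ is the idempotent of $\xi$.

The algebra $R_{\beta|_{L_1}}$ has centre $k$. Consequently the pairing $(g,g')\mapsto\chi_\beta([g,g'])$ on $N(L_1)/Z(L_1)$ is nondegenerate, and every $\xi$ has the form $\chi_\beta([g,\cdot\,])$. The idempotents $e_\beta\epsilon_\xi$ are therefore conjugate under $N(L_1)$, and have equal rank.

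The group $G_m$ permutes these idempotents as it permutes $E_m^{\,j}$. The proportion of points of $E_m^{\,j}$ with nontrivial stabilizer is at most $|G_m||F|^{-j}$, and Lemma 2.2 (iii) completes the proof. ∎

**Theorem 6.4.** *The spectrum $\mu$ of a rank function $\mathrm{rk}$ on $kG$ gives no mass to defective spaces, and*
$$\mathrm{rk}=\mu(\infty)\,\mathrm{reg}+\sum_W\mu(W)\,\mathrm{rk}_W.$$

*Proof.* Let $X$ be a matrix over $kG_m$ with $s$ rows. Choose the chain $L^n$ inside $E_m^\perp$, take $L=L^n$, and fix $R\geq2$.

Each pair $L^n\subset L^n\oplus Y$ is conjugate in $G$ to the pair $L^n\subset L^{n+m}$. If $\nu$ is the number of maximal isotropic subspaces of $E_m$, it follows that
$$\sum_{\operatorname{rank}\beta\le R}\eta_\beta=\nu\cdot\mathbb P\,(r_n\le R\text{ and }r_{n+m}>r_n).\tag{1}$$
A nondecreasing sequence of integers satisfies the condition on the right for only finitely many $n$. Hence (1) tends to zero as $n\to\infty$. By Lemma 6.3 (ii), $\mu$ gives no mass to defective spaces.

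By Lemma 2.2 (i), we have $\mathrm{rk}(X)=\sum_\beta\mathrm{rk}(Xe_\beta)$. We apply Lemma 6.3 (i) and (ii) to the terms of rank at most $R$, and (iii) to the others. The errors from the terms of rank at most $R$ total at most $c_X+3s$ times (1). Letting $n\to\infty$, we obtain
$$\Big|\mathrm{rk}(X)-\sum_{\dim W\le R}\mu(W)\mathrm{rk}_W(X)-\mathbb P(\sup r_n>R)\,\mathrm{reg}(X)\Big|\le s|G_m||F|^{-(R-2)/2}.$$
Now let $R\to\infty$. ∎

## 7. Proofs and applications

*Proof of Theorem 1.1.* Let $\mathrm{rk}$ be a rank function on $kG$. Fix $M\geq 2$, apply Proposition 3.2 to $G_M\le G_n$, and let $n\to\infty$. The convex hull of finitely many rank functions is compact, so on $kG_M$ we obtain an exact expression
$$\mathrm{rk}=c_M(\infty)\,\mathrm{reg}+\sum_{r<M}\sum_Dc_M(r,D)\,\rho_{M,r,D}\tag{2}$$
as a convex combination.

Let $X$ be a matrix over $kG_m$ with $s$ rows, where $m\le M$. For fixed $r$, the proportion of linear maps $E_M\to\mathbb F_q^r$ that are surjective tends to $1$. Hence $\rho_{M,r,D}(X)\to\mathrm{rk}_{r,D}(X)$ as $M\to\infty$.

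On the other hand, a proportion at most $q^{m-r}$ of the surjections fail to be injective on $E_m$. The others lie in free $G_m$-orbits, and the tensor product of a free module with any module is free. Therefore
$$|\rho_{M,r,D}(X)-\mathrm{reg}(X)|\le s\,q^{m-r},$$
uniformly in $M$.

Choose a sequence of values of $M$ along which every $c_M(r,D)$ converges, say to $c(r,D)$, and put $c(\infty)=1-\sum c(r,D)$. The last two observations allow us to pass to the limit in (2), giving
$$\mathrm{rk}=c(\infty)\,\mathrm{reg}+\sum_{r,D}c(r,D)\,\mathrm{rk}_{r,D}.$$

To prove uniqueness, embed $C$ in $G$ by letting it scale $v_1$. For $i\ge1$, let $f_i$ be the average over the group $\{1+c\,v_{2i}\otimes v_{2i+1}^*:c\in\mathbb F_q\}$. The module defining $\mathrm{rk}_{r,D}$ is a tensor product over the basis vectors $v_i$, tensored with $D$. Counting orbits, we find for $x\in kC$ that
$$\mathrm{rk}_{r,D}(xf_1\cdots f_n)=\theta_r^{\,n}\big(q^{-r}\mathrm{rk}_D(x)+(1-q^{-r})\,\mathrm{reg}(x)\big),\tag{3}$$
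where $\theta_r=q^{-1}+(1-q^{-1})q^{-r}$. The same formula holds for $\mathrm{reg}$, with $r=\infty$.

The numbers $\theta_r$ are distinct, and a finite measure on $[0,1]$ is determined by its moments. Taking $x=1$ in (3), we see that $\mathrm{rk}$ determines $c(\infty)$ and each sum $\sum_Dc(r,D)$. Taking general $x$, we see that it determines $\sum_Dc(r,D)\,\mathrm{rk}_D(x)$ for each finite $r$. By Lemma 2.3, it determines each $c(r,D)$. ∎

*Proof of Theorem 1.2.* Existence is Theorem 6.4. By Lemma 6.2, the coefficients in any such expression are the values of the spectrum, so they are unique. ∎

*Proof of Theorem 1.3.* Apply Proposition 3.2 with $C=1$ and $\mathrm{rk}=\mathrm{rk}_V$. ∎

Suppose that $\ell>0$. By a *Brauer character* of $G$ we mean a function $\varphi$ on the $\ell$-regular elements, with $\varphi(1)=1$, whose restriction to each $G_n$ is a nonnegative combination of irreducible Brauer characters.

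**Corollary 7.1.** *Every Brauer character of $G$ is, in a unique way, a convex combination of the delta function at $1$ and the following functions:*

(i) *if $G$ is as in Theorem 1.1, the functions $\hat\chi(\det g)\,q^{-r\operatorname{rank}(g-1)}$, for $r\ge0$ and $\chi\in\operatorname{Hom}(C,k^\times)$;*

(ii) *if $G$ is as in Theorem 1.2, the characters of the $\mathrm{rk}_W$.*

*In particular, these functions and the delta function are exactly the extreme Brauer characters.*

*Proof.* The listed functions are Brauer characters, since on each $G_n$ they are normalized characters of modules.

Let $\varphi$ be any Brauer character. For each $n$, some convex combination of rank functions of simple $kG_n$-modules has character $\varphi|_{G_n}$. A pointwise limit of these along a nonprincipal ultrafilter is a rank function on $kG$ with character $\varphi$. Existence now follows from Theorems 1.1 and 1.2, because the composition factors of an indecomposable $kC$-module are all equal.

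In case (ii), the spectrum depends only on the values of $\varphi$ on abelian $p$-subgroups, which proves uniqueness. In case (i), we repeat the moment argument using (3), with $x$ an idempotent in the group algebra of the $\ell'$-part of $C$. The ranks involved are determined by $\varphi$, and they determine the coefficient of each pair $(r,\chi)$. ∎

The next result is an asymptotic statement of Hall–Higman type. It concerns the multiplicities of Jordan blocks in arbitrary modules, whereas results such as [16] concern minimal polynomials in simple modules.

**Corollary 7.2.** *Let $g\in SL_m(q)$ have prime order $\ell$, let $n>m$, and let $V$ be a finite dimensional $kSL_n(q)$-module. If $1<j<\ell$, then $g$ has at most $4j\,q^{2m-n}\dim V$ Jordan blocks of size $j$ on $V$.*

*Proof.* The number of such blocks is $b_{j-1}-2b_j+b_{j+1}$, where $b_i=\operatorname{rank}(g-1)^i$. The corresponding number for the permutation $\sigma(g)$ of Theorem 1.3 is zero. Replacing $g$ by $\sigma(g)$ changes $b_i$ by at most $i\,q^{2m-n}\dim V$. ∎

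**Remark 7.3.** For $SL_\infty(q)$, Theorem 1.1 shows that every rank function comes from permutation modules. The point stabilizers of the underlying actions are invariant random subgroups, which have been studied for this group by Atar and Levit [1]. The passage from (2) to its limit is close in spirit to the $q$-analogue of de Finetti's theorem due to Gnedin and Olshanski [10].

**Remark 7.4.** The hypothesis $\ell\ne p$ cannot be dropped. If $q=\ell=5$, the exterior algebras of the natural modules define a rank function on $kSL_\infty(5)$. Its character at $\operatorname{diag}(\zeta,\zeta^{-1},1,\dots)$ is $0$ when $\zeta$ has order $2$, and is $1/2$ when $\zeta$ has order $4$. Every function listed in Theorem 1.1 has a character taking equal values on these two elements.

**Example 7.5.** Let $G=GL_\infty(3)$ and $\ell=2$. The group $C$ has order $2$, and its indecomposable modules are $k$ and $kC$. For each $r$ there are thus two extreme rank functions, and both have character $3^{-r\operatorname{rank}(g-1)}$. If $d=\operatorname{diag}(-1,1,1,\dots)$, then (3) gives
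$$\mathrm{rk}_{r,k}(d-1)=\tfrac12(1-3^{-r}),\qquad\mathrm{rk}_{r,kC}(d-1)=\tfrac12.$$
Theorem 1.1 therefore contains information that is invisible to Brauer characters.
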